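# UNIFORM TWO-SIDED BOUNDS FOR THE NON-AMENABILITY OF SCHREIER GRAPHS OF QUASICONVEX SUBGROUPS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $H$ be a quasiconvex subgroup of infinite index in a non-elementary hyperbolic group $G$. We determine the Cheeger constant and the spectral gap of the Schreier graph of $H$, for every finite generating set of $G$, up to factors that do not depend on the generating set. We also obtain a formula for the spectral radius which converges uniformly over all generating sets.

## 1. INTRODUCTION

The non-amenability of a connected graph $\Gamma$ of bounded degree is measured by two numbers. The *Cheeger constant* $\iota(\Gamma)$ is the infimum of $|\partial S|/|S|$ over finite nonempty vertex sets $S$, where $\partial S$ consists of the vertices at distance one from $S$. The *spectral radius* $\rho(\Gamma)=\limsup_t p^{(t)}(y,y)^{1/t}$ is the rate of decay of the return probabilities of the simple random walk. The graph is *non-amenable* when $\iota>0$, which happens exactly when $\rho<1$ (see [19]).

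Let $A$ be a marked finite generating set of a group $G$, so that different letters may represent the same element. For $H\le G$, the *Schreier graph* $\Gamma(G,H,A)$ has the cosets $Hg$ as vertices, with an edge from $Hg$ to $Hga$ for each $a\in A$. I. Kapovich [13] proved that this graph is non-amenable if $G$ is non-elementary hyperbolic and $H$ is quasiconvex of infinite index. The bounds given by that proof deteriorate as $A$ varies. In this paper we find out how non-amenable the graph is for each $A$. The answer depends on how $A$ meets the cosets of certain subgroups.

**Definition 1.1.** A subgroup of $G$ is *elementary* if it is virtually cyclic (possibly finite). It is *small* if it is elementary or conjugate to $H$. Let $\hat A\subseteq G$ consist of $1$ and the elements represented by $A^{\pm1}$, and let $\mu$ be the distribution in $G$ of a uniformly random letter of $A^{\pm1}$. Put

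$$D=\min_K|\hat AK/K|-1,\qquad \sigma=\sup_{K,U,V}\frac{\mu(VKU)}{\sqrt{|U||V|}},\qquad p_t=\max_K\mu^{*t}(K),$$

where $K$ ranges over small subgroups and $U,V$ over finite nonempty subsets of $G$. Let $\theta$ be the minimum of $1-\mu(K)$ over the subgroups $K$ that are elementary or have a finite orbit in $G/H$.

We prove:

**Theorem 1.2.** *Suppose that $H$ is a quasiconvex subgroup of infinite index in a non-elementary hyperbolic group $G$. There is $\Lambda=\Lambda(G,H)$ such that, for every marked finite generating set $A$, the graph $\Gamma(G,H,A)$ satisfies:*

1. $D/\Lambda\le\iota\le D$;
2. $\theta/\Lambda\le 1-\rho\le\theta$;
3. $\sigma\le\rho\le\Lambda\,\sigma\log^2(e/\sigma)$;
4. $p_t^{1/t}\le\rho\le p_t^{1/t}+\Lambda\sqrt{(\log t)/t}$ *for every even $t\ge2$.*

Since $D\ge1$, the Schreier graphs of $H$ are uniformly non-amenable. The factor $\log^2$ in (3) is optimal for every pair $G,H$ (Example 5.4). The constant $\Lambda$ has to depend on $H$, and Section 5 bounds this dependence. We do not know whether the rate in (4) is optimal.

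Kapovich's proof constructs a free subgroup transverse to all conjugates of $H$. Abbott and Hull [1] carry out such constructions in acylindrically hyperbolic groups, and Coulon, Dal'Bo and Sambusetti [8] characterize non-amenability of Schreier graphs of hyperbolic groups by a growth gap. These results do not address uniformity in $A$. For $H=1$, a uniform positive lower bound on $\iota$ is proved in [4].

The closest earlier result on coset spaces is the uniform spectral gap of Becker and Breuillard [5] for subgroups of semisimple algebraic groups, on which the form of (2) is modelled. It requires that $H$ is not Zariski dense. In our setting $G$ need not be linear, and when it is, $H$ may be Zariski dense.

If every coset of a small subgroup has mass at most $\beta$, then $\sigma\le\sqrt\beta$. So (3) contains a Schreier graph version of the "one percent property", proved for the regular representation of free groups by Breuillard and Jacobé de Naurois [7]. A bound by a power of $\beta$ does not determine $\rho$; it is the two-sided estimate (3) that leads to (4). Ozawa [16] obtained uniform convergence of the spectral radius formula for regular representations and supports of bounded size, in a class of groups containing the free groups. Part (4) puts no bound on $|A|$. When $|A|$ is bounded, the elementary subgroups can be left out:

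**Corollary 1.3.** *Let $G,H$ be as in Theorem 1.2. For all $k$ and $\varepsilon>0$ there is $t$ such that every graph $\Gamma(G,H,A)$ with $|A|\le k$ satisfies $\rho\le\varepsilon+\max_y p^{(t)}(y,y)^{1/t}$.*

The co-growth inequalities of [13] also become uniform.

**Corollary 1.4.** *Let $G,H,A,\Lambda$ be as in Theorem 1.2 and put $k=|A|$. Let $b_t$ count the words of length $t$ in $A^{\pm1}$ that represent elements of $H$, and let $a_t$ count the freely reduced ones. Then*

$$\limsup_{t\to\infty} a_t^{1/t}\le 2k-1-2/\Lambda,\qquad \limsup_{t\to\infty} b_t^{1/t}\le 2k-2/\Lambda .$$

The proofs rest on a description of the elements of $G$ that carry many points of one finite subset of $G/H$ into another. The following is a special case of Theorem 4.3.

**Theorem 1.5.** *Let $G,H$ be as in Theorem 1.2. There are $C=C(G)$ and $k_0=k_0(G,H)$ with the following property. For finite $S,T\subseteq G/H$ and $k\ge k_0$, there are families $\mathcal E,\mathcal E'$ of infinite maximal elementary subgroups, with $|\mathcal E|\le C|S|/k$ and $|\mathcal E'|\le C|T|/k$, such that all but at most $C|S||T|/k^2$ of the elements $g$ with $|gS\cap T|\ge k$ conjugate a member of $\mathcal E$ to a member of $\mathcal E'$.*

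We separate periodic from non-periodic geodesic segments. This idea comes from the work on product sets of Razborov [17], Safin [18], and Delzant and Steenbock [9].

## 2. Non-amenability for coset spaces

**Convention 2.1.** Using inversion, we identify the vertex set of $\Gamma(G,H,A)$ with $Y=G/H$. Then $S\cup\partial S=\hat AS$. The group acts on functions by $(gf)(y)=f(g^{-1}y)$. For a symmetric finitely supported probability measure $\mu$ on $G$, put $M_\mu=\sum_g\mu(g)g$. Let $\rho(\mu)$ be the norm of $M_\mu$ on $\ell^2(Y)$, and define $\sigma(\mu)$ as in Definition 1.1.

For the measure associated with $A$, the norm $\rho(\mu)$ is the spectral radius of the Schreier graph [19]. In general $\rho(\mu^{*r})=\rho(\mu)^r$, and $\rho(\mu)$ is the supremum of $\langle M_\mu\xi,\xi\rangle$ over finitely supported unit vectors $\xi\ge0$.

One half of Theorem 1.2 is easy.

**Lemma 2.2.** *We have $\iota\le D$, $1-\rho\le\theta$, $\sigma(\mu)\le\rho(\mu)$ and $p_t\le\rho^t$.*

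*Proof.* Let $K$ be elementary or have a finite orbit in $Y$; this covers all small subgroups. The action of $K$ on $Y$ has Følner sets: for finite $F\subseteq K$ and $\varepsilon>0$, there is a finite nonempty $S_0\subseteq Y$ with $|FS_0\setminus S_0|\le\varepsilon|S_0|$.

If $\hat A\subseteq VK$, choose $F$ with $\hat A\subseteq VF$. Then $|\hat AS_0|\le(1+\varepsilon)|V||S_0|$, which gives $\iota\le D$.

Given finite $U,V$, choose $F$ with $\mu(VFU)=\mu(VKU)$, and put $S=U^{-1}S_0$, $T=VS_0$. Every $g\in VFU$ satisfies $|gS\cap T|\ge(1-\varepsilon)|S_0|$. Evaluating $\langle M_\mu1_S,1_T\rangle$ and letting $\varepsilon\to0$, we get $\rho(\mu)\ge\mu(VKU)/\sqrt{|U||V|}$. Applied to $\mu$ and $\mu^{*t}$, this gives the other three inequalities. □

The next lemma is the dyadic argument of Bilu and Linial [6].

**Lemma 2.3.** *Suppose $\langle M_\mu1_S,1_T\rangle\le\alpha\sqrt{|S||T|}$ for all finite $S,T\subseteq Y$. Then $\rho(\mu)\le4(2r+1)\alpha+2^{3-r}$ for every integer $r\ge0$.*

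*Proof.* For a finitely supported unit vector $\xi\ge0$, put $S_i=\{2^i\le\xi<2^{i+1}\}$ and $w_i=2^i|S_i|^{1/2}$. Then $\sum w_i^2\le1$ and

$$\langle M_\mu\xi,\xi\rangle\le4\sum_{i,j}2^{i+j}\langle M_\mu1_{S_i},1_{S_j}\rangle .$$

A term with $|i-j|\le r$ is at most $\alpha w_iw_j$, and these terms sum to at most $(2r+1)\alpha$. A term with $i>j+r$ is at most $2^{i+j}|S_i|=2^{j-i}w_i^2$, and these terms sum to at most $2^{-r}$. The case $j>i+r$ is symmetric. □

**Lemma 2.4.** *Let $\mu$ be a symmetric finitely supported probability measure. For each subgroup $K$, the number $\mu^{*t}(K)^{1/t}$ is non-decreasing along even $t$. Moreover, for every $j\ge1$,*

$$\max_{K\text{ small}}\mu^{*2j}(K)\ge\sigma(\mu)^{2j+1}.$$

*Proof.* Let $M=M_\mu$ act on $\ell^2(G/K)$. For a unit vector $\xi$, the sequence $\|M^j\xi\|_2^{1/j}$ is non-decreasing, by the spectral theorem and Jensen's inequality. Also $\|M^j1_{\{vK\}}\|_2^2=\mu^{*2j}(vKv^{-1})$. This proves the first statement.

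Let $K$ be small and $s=\mu(VKU)/\sqrt{|U||V|}>0$. As $\mu$ is symmetric, we may assume $|V|\le|U|$, so $|V|\le1/s$. Let $S,T$ be the images of $U^{-1},V$ in $G/K$. Then $\langle M1_S,1_T\rangle\ge\mu(VKU)$, so $\|M1_T\|_2\ge s|T|^{1/2}$ and therefore $\|M^j1_T\|_2\ge s^j|T|^{1/2}$. By the triangle inequality, some $v\in V$ has $\mu^{*2j}(vKv^{-1})\ge s^{2j}/|T|\ge s^{2j+1}$. □

## 3. Geodesic segments in hyperbolic groups

**Convention 3.1.** From now on $G$ is a non-elementary hyperbolic group. We fix one Cayley graph $X$ of $G$, unrelated to $A$, with metric $d$. Write $|x|=d(1,x)$, and let $b(r)$ be the number of vertices in a ball of radius $r$ about a vertex. The letter $C$ denotes constants, at least $1$, that depend only on $G$ and $X$ and may change from line to line. A *segment* is a geodesic whose endpoints are vertices, possibly equal.

The Gromov product is $(x,y)_p=\frac12\big(d(p,x)+d(p,y)-d(x,y)\big)$, and $(x,y)$ means $(x,y)_1$. It does not increase when $x$ moves towards $p$ along a geodesic. Fix an integer $\delta\ge1$ with the following two properties [2]. First, triangles are *$\delta$-trim*: points of $[p,x]$ and $[p,y]$ at the same distance $t\le(x,y)_p$ from $p$ are at most $\delta$ apart. Second, $(x,y)_p\ge\min\{(x,z)_p,(y,z)_p\}-\delta$. Using the second property twice gives

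$$(x,z)_p+\delta<(y,z)_p\quad\Longrightarrow\quad|(x,y)_p-(x,z)_p|\le\delta.\tag{$*$}$$

We use the following standard facts [2, 15]. The finite subgroups of $G$ have bounded order. An element $h$ of infinite order lies in a unique maximal elementary subgroup $E(h)$. This subgroup is its own normalizer, and it contains every element that commutes with a nontrivial power of $h$.

Fix an integer $N_0\ge b(8\delta)$ bounding the orders of the finite subgroups, and put $N=80N_0$.

**Definition 3.2.** For a segment $J$ of length $\ell$, let $\Sigma(J)$ be the set of elements of $G$ that move both endpoints of $J$ by at most $\ell/N$. We call $J$ *periodic* if $\ell\ge\delta N$ and $\Sigma(J)$ contains an element of infinite order. Otherwise we call $J$ *rigid*.

**Lemma 3.3.**

1. *If $J$ is rigid, then $|\Sigma(J)|\le N_0$.*
2. *If $J$ is periodic, then $\Sigma(J)$ lies in a unique maximal elementary subgroup $E(J)$, and $E(gJ)=gE(J)g^{-1}$.*
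3. *If $J,J'$ are periodic and their corresponding endpoints are at most $\delta$ apart, then $E(J)=E(J')$.*

*Proof.* If $\ell<\delta N$, then $|\Sigma(J)|\le b(\delta)$. So let $J:[0,\ell]\to X$ have $\ell\ge\delta N$, and put $o=J(\lfloor\ell/2\rfloor)$.

Suppose $h$ moves both endpoints of $J$ by at most $\ell/20$. Put $\tau(h)=\ell-d(hJ(0),J(\ell))$, so that $|\tau(h)|\le d(hJ(0),J(0))$. The diagonal $[hJ(0),J(\ell)]$ cuts the quadrilateral spanned by $J$ and $hJ$ into two trim triangles. Hence $d\big(hJ(t),J(t+\tau(h))\big)\le2\delta$ for $\ell/20\le t\le19\ell/20$. In particular,

$$d\big(h^{\pm1}J(t),J(t\pm\tau(h))\big)\le2\delta\qquad(\ell/10\le t\le9\ell/10).$$

It follows that the commutator of two such elements moves $o$ by at most $8\delta$.

Suppose $h\in\Sigma(J)$ has finite order $j\le N_0$. Applying the displayed estimate $j$ times gives $j|\tau(h)|\le2\delta j$. So $d(ho,o)\le4\delta$, which proves (1).

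Now let $h,h_0$ move both endpoints by at most $4\ell/N$, where $h_0$ has infinite order. The powers $h_0^j$ with $0\le j\le N_0$ move them by at most $\ell/20$. So two of the $N_0+1$ commutators $hh_0^jh^{-1}h_0^{-j}$ coincide. Thus $h$ commutes with a nontrivial power of $h_0$, and $h\in E(h_0)$. This proves (2). It also proves (3), because elements of $\Sigma(J')$ move the endpoints of $J$ by at most $(\ell+2\delta)/N+2\delta\le4\ell/N$. □

## 4. Cosets of quasiconvex subgroups

A subgroup $H$ is *quasiconvex* if the geodesics with endpoints in $H$ all lie within a bounded distance of $H$. Two numbers will record the dependence of our constants on $H$.

**Definition 4.1.** Let $m=m(H)\ge1$ be the number of cosets $y\in Y$ such that some segment with both endpoints in $y$ passes through the vertex $1$. We say that $H$ has *height at most $n$*, where $n\ge1$, if any $n+1$ distinct points of $Y$ have finite common stabilizer.

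By translation, any other vertex gives the same value of $m$. If $H$ is quasiconvex, then $m$ is finite, since the cosets counted all meet a fixed ball. Quasiconvex subgroups also have finite height, by a theorem of Gitik, Mitra, Rips and Sageev [11].

**Lemma 4.2.** *Let $z\in G$ and let $t$ be an integer. At most $m\,b(2\delta)$ cosets $y\in Y$ contain points $x,x'$ with $(x,z)\le t$ and $(x',z)\ge t+2\delta$.*

*Proof.* For such points, $(*)$ gives $(x,x')\le t+\delta$. By trimness, the vertex of $[1,x']$ at distance $t+\delta$ from $1$ is within $\delta$ of a vertex of $[x,x']$. It is also within $\delta$ of the vertex $v$ of $[1,z]$ at distance $t+\delta$ from $1$. So $[x,x']$ passes through one of the $b(2\delta)$ vertices within $2\delta$ of $v$. □

A *weight* is a finitely supported non-negative function. The next theorem will be proved in Sections 6 and 7.

**Theorem 4.3.** *There are $\eta_1\in(0,1)$ and $C$, depending only on $G$ and $X$, with the following property. Let $H$ be quasiconvex, let $k>0$, and let $f$ be a weight on $Y$ with $m\|f\|_\infty\le\eta_1k$.*

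*(a) If $\|f\|_1=k$, there is an elementary subgroup $E$ such that, for every weight $f'$ on $Y$, the set*
$$\{g:\|\min(gf,f')\|_1\ge(1-\eta_1)k\}$$
*meets at most $C\|f'\|_1/k$ left cosets of $E$.*

*(b) For every weight $f'$ on $Y$, there are families $\mathcal E,\mathcal E'$ of infinite maximal elementary subgroups, with $|\mathcal E|\le C\|f\|_1/k$ and $|\mathcal E'|\le C\|f'\|_1/k$, such that all but at most $C\|f\|_1\|f'\|_1/k^2$ of the elements $g$ with $\|\min(gf,f')\|_1\ge k$ satisfy $gEg^{-1}\in\mathcal E'$ for some $E\in\mathcal E$.*

## 5. Proof of the main results

We first treat almost invariant functions.

**Lemma 5.1.** *There is $\varepsilon_0=\varepsilon_0(G)>0$ with the following property. Let $H$ be any subgroup of height at most $n$, and let $f$ be a weight on $Y$ with $\|f\|_1=1$ and $\|f\|_\infty\le1/(2n)$. Then the elements $g$ with $\|gf-f\|_1\le\varepsilon_0/n$ generate an elementary subgroup.*

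*Proof.* First let $F$ be a weight of mass one on $G$, and put $W(\varepsilon)=\{g:\|gF-F\|_1\le\varepsilon\}$. There is an integer $L=L(G)$ such that $W(\eta_1/2)$ meets at most $L$ left cosets of some elementary subgroup $E$. If $\|F\|_\infty\le\eta_1$, this is Theorem 4.3(a) for the trivial subgroup. If $F(x)>\eta_1$ for some $x$, then every $g\in W(\eta_1/2)$ has $F(gx)>\eta_1/2$, so there are at most $2/\eta_1$ such $g$.

Put $\varepsilon_1=\eta_1/(2L)$ and $W=W(\varepsilon_1)$. The set $W$ is symmetric, contains $1$, and satisfies $W^L\subseteq W(\eta_1/2)$. So the increasing sequence $W^jE/E$, $0\le j\le L$, has two equal consecutive terms. Hence $\langle W\rangle\cap E$ has finite index in $\langle W\rangle$, and $\langle W\rangle$ is elementary.

The same conclusion, with the same $\varepsilon_1$, holds on any $G$-set $\Omega$ with finite stabilizers. Indeed, choose a base point $\omega_0$ in each orbit, and spread the mass of each $\omega$ in that orbit evenly over $\{g:g\omega_0=\omega\}$. This defines an equivariant contraction $\ell^1(\Omega)\to\ell^1(G)$ that preserves positivity and mass.

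We now pass to tuples, a standard device (see for example [3]). Let $\Omega\subseteq Y^{6n}$ consist of the tuples with at least $n+1$ distinct entries. It has finite stabilizers. When we sample independently from $f$, the expected time needed to see $n+1$ distinct points is at most $1+2n\le3n$. So $\Omega$ has $f^{\otimes6n}$-mass at least $1/2$. The normalized restriction $F$ of $f^{\otimes6n}$ to $\Omega$ therefore satisfies $\|gF-F\|_1\le12n\|gf-f\|_1$. Take $\varepsilon_0=\varepsilon_1/12$. □

**Proposition 5.2.** *Let $H$ be any subgroup of infinite index and height at most $n$. For every $A$ we have $\iota\ge1/(Cn)$ and $1-\rho\ge\theta/(Cn^2)$.*

*Proof.* Let $S\subseteq Y$ be finite and nonempty. If $|S|<2n$, then $|\partial S|\ge1>|S|/(2n)$. Otherwise, Lemma 5.1 for $1_S/|S|$ gives $a\in A$ with $2|aS\setminus S|>\varepsilon_0|S|/n$. This proves the first bound.

For the second, let $\xi$ be a weight and put

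$$\mathcal D(\xi)=\|\xi\|_2^2-\langle M_\mu\xi,\xi\rangle=\tfrac12\sum_g\mu(g)\|g\xi-\xi\|_2^2 .$$

Enumerate $Y=\{y_1,y_2,\dots\}$ so that $\lambda_i=\xi(y_i)$ is non-increasing. Put $\xi'=\min(\xi,\lambda_{2n})$ and $\xi''=\xi-\xi'$.

If $\xi'\ne0$, then Lemma 5.1 applies to $f=(\xi')^2/\|\xi'\|_2^2$, and $\|gf-f\|_1\le2\|g\xi'-\xi'\|_2/\|\xi'\|_2$. So $\|g\xi'-\xi'\|_2\ge\varepsilon_0\|\xi'\|_2/(2n)$ for all $g$ outside an elementary subgroup. Truncation does not increase $\mathcal D$, so

$$\mathcal D(\xi)\ge\mathcal D(\xi')\ge\theta\varepsilon_0^2\|\xi'\|_2^2/(8n^2).$$

Next put $S_j=\{y_1,\dots,y_j\}$. For $i<i'$ we have $(\lambda_i-\lambda_{i'})^2\ge\sum_{i\le j<i'}(\lambda_j-\lambda_{j+1})^2$. Hence

$$\|g\xi-\xi\|_2^2\ge\sum_{j:\,gS_j\ne S_j}(\lambda_j-\lambda_{j+1})^2 .$$

The setwise stabilizer of $S_j$ has a finite orbit, so its complement has $\mu$-mass at least $\theta$. Therefore

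$$2\mathcal D(\xi)\ge\theta\sum_{j<2n}(\lambda_j-\lambda_{j+1})^2\ge\frac{\theta(\lambda_1-\lambda_{2n})^2}{2n}\ge\frac{\theta\|\xi''\|_2^2}{4n^2}.$$

Since $\|\xi\|_2^2\le2\|\xi'\|_2^2+2\|\xi''\|_2^2$, the second bound follows. □

*Proof of Theorem 1.2.* Let $H$ have height at most $n$. Lemma 2.2 gives one inequality in each part, and Proposition 5.2 completes (2).

(1) Let $S\subseteq Y$ be finite and nonempty. If $|S|\ge m/\eta_1$, apply Theorem 4.3(a) to $f=1_S$ and $f'=1_{\hat AS}$. It gives $D+1\le C|\hat AS|/|S|$. If $|S|<m/\eta_1$, take $y\in S$. Its stabilizer is small, so

$$D+1\le|\hat Ay|\le(m/\eta_1)|\hat AS|/|S|.$$

Thus $D+1\le Cm(\iota+1)$. By Proposition 5.2 we have $\iota+1\le Cn\iota$. Hence $D\le Cmn\,\iota$.

(3) We prove the bound for every symmetric finitely supported probability measure $\mu$. Put $\sigma=\sigma(\mu)\in(0,1]$. Let $S,T\subseteq Y$ be finite and nonempty, and put $x=\sqrt{|S||T|}$ and $R_k=\{g:|gS\cap T|\ge k\}$.

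**Claim.** For all $k>0$ we have $\mu(R_k)\le Cm\sigma x/k$.

Write $S=\{u^{-1}H:u\in U\}$ and $T=\{vH:v\in V\}$, with $|U|=|S|$ and $|V|=|T|$. Then $R_k\subseteq VHU$, so $\mu(R_k)\le\sigma x$. This settles the case $k<m/\eta_1$.

For $k\ge m/\eta_1$, apply Theorem 4.3(b) to $1_S$ and $1_T$. Let $F$ be the exceptional set. Using the trivial subgroup in the definition of $\sigma$, we get $\mu(F)\le\sigma|F|^{1/2}\le C\sigma x/k$. Choose one subgroup $E$ in each conjugacy class that meets both $\mathcal E$ and $\mathcal E'$. List the members of $\mathcal E$ in that class without repetition as $u^{-1}Eu$, $u\in U_E$, and those of $\mathcal E'$ as $vEv^{-1}$, $v\in V_E$. Since $E$ is its own normalizer, $R_k\setminus F\subseteq\bigcup_EV_EEU_E$. By the Cauchy–Schwarz inequality,

$$\mu(R_k\setminus F)\le\sigma\sum_E\sqrt{|U_E||V_E|}\le\sigma\sqrt{|\mathcal E||\mathcal E'|}\le C\sigma x/k .$$

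This proves the Claim.

Using $\mu(R_k)\le1$ for $k\le\sigma x$ and the Claim for larger $k$, we obtain

$$\langle M_\mu1_S,1_T\rangle=\int_0^x\mu(R_k)\,dk\le Cm\,\sigma\log(e/\sigma)\,x .$$

Lemma 2.3 with $r=\lceil\log_2(1/\sigma)\rceil$ now gives a constant $C_1\ge1$, depending only on $G$ and $X$, with

$$\rho(\mu)\le C_1m\,\sigma\log^2(e/\sigma).\tag{$**$}$$

(4) Put $\lambda=p_t^{1/t}$. Let $j,r\ge1$ be integers with $2jr\le t$, and put $s=\sigma(\mu^{*r})$. Lemma 2.4 gives $s^{2j+1}\le p_{2jr}\le\lambda^{2jr}$. Also $\log(e/s)\le4j\,s^{-1/(4j)}$. So $(**)$ for $\mu^{*r}$ gives

$$\rho^r\le16C_1mj^2s^{1-1/(2j)}\le16C_1mj^2\lambda^{r(1-1/j)} .$$

Take $r$-th roots. Since $\lambda^{1-1/j}\le\lambda+1/j$, and $\rho e^{-u}\ge\rho-u$ for $u\ge0$, we get

$$\rho\le\lambda+\frac1j+\frac{\log(16C_1mj^2)}r .$$

Put $L=\log(16C_1mt^2)\ge4$. If $L<t$, take $j=\lceil\sqrt{t/L}\,\rceil$ and $r=\lfloor t/(2j)\rfloor\ge\sqrt{tL}/8$. Then $\rho\le\lambda+9\sqrt{L/t}$. This inequality is trivial if $L\ge t$. Hence $\rho\le\lambda+C\sqrt{\log(mt)/t}$. □

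*Proof of Corollary 1.3.* Choose an even $t_0$ for which the error term in (4) is at most $\varepsilon/2$. Let $K$ be a small subgroup with $\mu^{*t_0}(K)=p_{t_0}$. If $K$ is conjugate to $H$, then by Lemma 2.4 every multiple of $t_0$ works.

Otherwise $K$ is elementary, so it has a cyclic subgroup of index at most $C$. Let $\nu$ be the restriction of $\mu^{*t_0}$ to $K$. Its support has at most $q=(2k)^{t_0}$ elements. By Schreier rewriting, a product of $s$ of them is a product of $s$ factors from a fixed set of at most $Cq$ commuting elements, followed by a coset representative. So $\nu^{*s}$ is supported on at most $C(s+1)^{Cq}$ elements, and

$$\mu^{*2st_0}(H)\ge\|\nu^{*s}\|_2^2\ge\frac{p_{t_0}^{2s}}{C(s+1)^{Cq}} .$$

Take $t=2st_0$, with $s$ large in terms of $q$, $\varepsilon$ and $G$. □

*Proof of Corollary 1.4.* We have $\limsup b_t^{1/t}=2k\rho$, and the co-growth formula [13, Theorem 2.5] implies $\limsup a_t^{1/t}\le2k\rho-1$. Since $A$ generates $G$, we have $\theta\ge1/k$. Now use Theorem 1.2(2). □

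**Example 5.3.** Both powers of $n$ in Proposition 5.2 are optimal. Let $G=F(a,b)$, $A=\{a,b\}$ and $H=\langle a^iba^{-i}:0\le i<n\rangle$. The Schreier graph is a path of $n$ vertices carrying $b$-loops, with a tree attached at each end. A nontrivial element fixes at most $n$ cosets, so $H$ has height at most $n$. The path shows that $\iota\le2/n$. A sine function on the path shows that $1-\rho\le\frac12\big(1-\cos\frac\pi{n+1}\big)$, while $\theta=1/2$.

**Example 5.4.** The factor $\log^2(e/\sigma)$ is optimal for all $G,H$ as in Theorem 1.2. By [13, Theorem 1.5], some free subgroup $F\le G$ of rank two acts freely on $Y$. Measure length in $F$ with respect to a basis. Let $A$ consist of a fixed generating set of $G$ together with $3^{R-j}$ letters for each element of $F$ of length $2j$, where $0\le j\le R$. Then $|A|\asymp9^R$.

For small $K$, the set $vKu\cap F$ is empty or a coset of a cyclic subgroup of $F$. Projecting to the axis of a generator shows that such a coset meets each sphere of $F$ in at most three points. Hence

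$$\mu(VKU)\le C3^{-R}\sum_{j=0}^R3^{-j}\min\{|U||V|,9^j\}\le C3^{-R}\sqrt{|U||V|}.$$

As $\sigma\ge\mu(\{1\})$, we get $\sigma\asymp3^{-R}$. A radial weight $\nu$ on $F$ has convolution norm $\sum_x\nu(x)(1+|x|_F/2)3^{-|x|_F/2}$ on $\ell^2(F)$ (see [10]). Therefore $\rho\ge C^{-1}3^{-R}\sum_{j\le R}(1+j)\asymp\sigma\log^2(e/\sigma)$.

**Example 5.5.** The constant in (3) cannot be bounded in terms of $G$ and the height of $H$. Let $q$ be prime. The group $G=F(a,b)$ contains a malnormal free subgroup $F$ of rank $q^2$ [12]. Index a basis of $F$ as $g_{u,v}$ with $u,v\in\mathbb F_q$. Let $\Theta$ be the graph on $\mathbb F_q\sqcup\mathbb F_q^2$ with an edge labelled $g_{u,v}$ from $x$ to $(x+u,\,u(x+u)+v)$ for all $x,u,v$. It is a folded complete bipartite graph. Let $H\le F$ be the finitely generated, hence quasiconvex, subgroup that it represents.

Two points lie on at most one line, so the off-diagonal part of the fibre product $\Theta\times\Theta$ is a forest. Thus $H$ is malnormal in $F$ [14], and hence in $G$. Take $A=\{a,b\}\cup\{g_{u,v}\}$. The indicator functions of the two sides of $\Theta$ give $\rho\ge1/(3\sqrt q)$.

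Since $F$ is malnormal and $\Theta$ has no cycles of length two, a coset of a conjugate of $H$ contains at most one of the elements $g_{u,v}^{\pm1}$. A coset of a cyclic subgroup contains at most three. So every coset of a small subgroup has mass at most $7/(2q^2)$, and $\sigma\le2/q$.

## 6. Constructing nets and combs

It remains to prove Theorem 4.3.

Fix a geodesic spanning tree of $X$ rooted at $1$. For $z\in G$, let $\gamma_z:[0,|z|]\to X$ be the tree path from $1$ to $z$. We call $z$ a *descendant* of each vertex of $\gamma_z$, including $z$ itself, and we call these vertices its *ancestors*. A *link* of a finite set $Q\subseteq G$ is the tree path from some $q\in Q$ to its nearest proper ancestor $q^+$ in $Q$. There are at most $|Q|$ links.

**Definition 6.1.** A segment of length $\ell$ is *anchored* at $Q$ if there are $z\in G$ and integers $0\le i\le j\le i+\ell<j'\le|z|$ such that $\gamma_z(j),\gamma_z(j')\in Q$ and the endpoints of the segment are, in some order, within $\delta$ of $\gamma_z(i)$ and $\gamma_z(i+\ell)$.

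**Lemma 6.2.** *For every segment $J$, the set of $g\in G$ for which $gJ$ is anchored at $Q$ is covered by at most $C|Q|$ left translates of $\Sigma(J)$.*

*Proof.* In Definition 6.1, take $j$ maximal and $j'$ minimal, and put $q=\gamma_z(j')$. Then $q^+=\gamma_z(j)$. Both endpoints of $gJ$ lie within $\delta$ of the part of $\gamma_q$ at distance at most $\ell$ from $q^+$. This part is a geodesic of length at most $2\ell$, determined by $q$.

The vertices of its $\delta$-neighborhood can be partitioned into at most $C$ sets of diameter at most $\ell/N$. If $\ell\le4\delta N$, use singletons. Otherwise cut the geodesic into $4N$ equal pieces and use their neighborhoods. If $g,g'$ give the same $q$ and send each endpoint of $J$ into the same set of the partition, then $g^{-1}g'\in\Sigma(J)$. □

**Lemma 6.3.** *For finite $Z\subseteq G$, the set $B(Z)=\{\gamma_x(\lfloor(x,x')\rfloor):x,x'\in Z\}$ has at most $C|Z|$ elements.*

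*Proof.* In the tree $\bigcup_{x\in Z}\gamma_x$, call a vertex a *node* if it lies in $Z$ or has at least two children. There are at most $2|Z|$ nodes. The *arc* of a node $p$ consists of $p$ and its ancestors, up to but excluding the next node if there is one. The arcs partition the vertices of this tree. Let $\bar p$ be the vertex of the arc of $p$ closest to $1$.

Take $x,x'\in Z$ and put $j=\lfloor(x,x')\rfloor$. Let $\gamma_x(j)$ and $\gamma_{x'}(j)$ lie in the arcs of $p$ and $p'$. Then $p\in\gamma_x$ and $p'\in\gamma_{x'}$. Trimness and monotonicity of the Gromov product give $j-\delta\le(p,p')<j+1$. So $p$ and $p'$ leave at most $\delta+1$ possibilities for $\gamma_x(j)=\gamma_p(j)$.

If $|\bar p|\ge|\bar p'|$, then the arc of $p'$ contains $\gamma_{x'}(|\bar p|)$, which is within $\delta$ of $\bar p$. For a given $p$ there are at most $b(\delta)$ such nodes $p'$. The other case is symmetric, so at most $4b(\delta)|Z|$ pairs of nodes occur. □

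**Proposition 6.4.** *Let $\nu$ be a weight on $G$ and let $\kappa>0$. There is $Q\subseteq G$, with $|Q|\le C\|\nu\|_1/\kappa$, having the following property. Suppose that $z\in G$, that $0\le s\le t$ are integers, and that both sets*

$$\{x:s\le(x,z)\le t\},\qquad\{x:(x,z)\ge t+3\delta\}$$

*have $\nu$-mass at least $\kappa$. Then $\gamma_z(j)\in Q$ for some integer $j\in[s-2\delta,t+2\delta]$.*

We call such a set $Q$ a *$\kappa$-net* for $\nu$.

*Proof.* Put $\kappa'=\kappa/b(\delta)$. Starting with $Z=\emptyset$, go through the ancestors $v$ of the points of the support of $\nu$ in order of decreasing $|v|$. Add $v$ to $Z$ if those descendants of $v$ whose tree path to $v$ misses the current set $Z$ have total mass at least $\kappa'$. The sets responsible for different additions are disjoint, so $|Z|\le\|\nu\|_1/\kappa'$. Moreover, any set of descendants of a vertex $v$ with mass at least $\kappa'$ contains a point whose tree path to $v$ meets $Z$. Let $Q$ be the set of vertices within $\delta$ of $B(Z)$. Lemma 6.3 bounds $|Q|$.

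For $x$ in the first of the two sets, $\gamma_x(s)$ is within $\delta$ of $\gamma_z(s)$. So a part of that set of mass at least $\kappa'$ descends from a single vertex $v$ with $|v|=s$. Hence some $x$ in the set has an ancestor $q_1\in Z$ with $|q_1|\ge s$. Then

$$s-\delta\le\min\{(q_1,x),(x,z)\}-\delta\le(q_1,z)\le(x,z)\le t .$$

In the same way, the second set gives $q_2\in Z$ with $(q_2,z)\ge t+2\delta$. By $(*)$, the integer $j=\lfloor(q_1,q_2)\rfloor$ lies in $[s-2\delta,t+\delta]$. Since $j\le(q_2,z)$, the vertex $\gamma_z(j)$ is within $\delta$ of $\gamma_{q_2}(j)\in B(Z)$. □

**Definition 6.5.** A *comb* consists of $z\in G$ and integers $s_i<t_i$, $1\le i\le16$, with $s_1=0$, $s_{i+1}=t_i+11\delta$ and $|z|=t_{16}+11\delta$. Its *teeth* are the sets $\{x\in G:s_i\le(x,z)\le t_i\}$. We put $I_i=[s_i-5\delta,t_i+5\delta]$ and $I_{p,q}=[s_p-5\delta,t_q+5\delta]$. The intervals $I_i$ are pairwise disjoint.

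**Lemma 6.6.** *There is $\eta\in(0,1)$, depending only on $G$ and $X$, with the following property. If $k>0$ and $\nu$ is a weight on $G$ with $\|\nu\|_1\ge k$ and $\|\nu\|_\infty\le\eta k$, then there is a comb all of whose teeth have $\nu$-mass at least $\eta k$.*

*Proof.* Put $b'=b(11\delta+1)$, $\varepsilon=1/(4b(\delta)b')$ and $\eta=\varepsilon^{16}$. We construct vertices $v_1=1,v_2,\dots,v_{17}$, each a descendant of the preceding one, such that the descendants of $v_i$ have mass $w_i\ge\varepsilon^{i-1}k$.

Suppose $v_i$ is given, with $i\le16$, and put $s_i=|v_i|$. Among the descendants $v$ of $v_i$ whose own descendants have mass at least $w_i/(2b(\delta))$, take one with $|v|$ maximal. Put $t_i=|v|+1$. There are at most $b'$ vertices within $11\delta+1$ of $v$. Each has mass at most $\varepsilon w_i$, so together they have mass at most $w_i/(4b(\delta))$. Hence some descendant $v_{i+1}$ of $v$ with $|v_{i+1}|=t_i+11\delta$ has $w_{i+1}\ge\varepsilon w_i$.

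Put $z=v_{17}$. Every descendant $x$ of $v_i$ has $(x,z)\ge s_i$. If $(x,z)>t_i$, then $\gamma_x(t_i)$ is within $\delta$ of $\gamma_z(t_i)$. By the maximality of $|v|$, these $x$ have total mass at most $w_i/2$. So the $i$-th tooth has mass at least $w_i/2\ge\eta k$. □

## 7. Constructing the elementary subgroups

Put $\eta_1=\eta/(8b(2\delta))$. Let $H,k,f,f'$ be as in Theorem 4.3, and put $\kappa=\eta k/4$. Choose a representative $x_y$ of each coset $y\in Y$. For a weight $u$ on $Y$, let $\nu_u$ be the weight on $G$ that puts mass $u(y)$ at $x_y$. Let $P$ and $Q$ be $\kappa$-nets for $\nu_f$ and $\nu_{f'}$. Thus

$$|P|\le C\|f\|_1/k,\qquad|Q|\le C\|f'\|_1/k .$$

The representatives $x_y$ cannot in general be chosen equivariantly. The next lemma uses quasiconvexity to overcome this.

**Lemma 7.1.** *Let $g\in G$ and $u=\min(f,g^{-1}f')$. Consider a comb whose teeth have $\nu_u$-mass at least $2\kappa$. Suppose that $(g^{-1},z)\notin I_{p,q}$, where $p+2\le q$. Then there are $w\in G$ and a map $\phi(t)=\pm t+c$, with $c\in\mathbb Z$, such that:*

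1. *for $t\in I_{p+1,q-1}$, the point $\gamma_w(\phi(t))$ is defined and lies within $\delta$ of $g\gamma_z(t)$;*
2. *each $I_i$ with $p<i<q$ contains an integer $t$ with $\gamma_w(\phi(t))\in Q$.*

*Proof.* Put $\pi(x)=(g^{-1}x,z)=(x,gz)_g$ and $W_i=\{x:s_i-2\delta\le\pi(x)\le t_i+2\delta\}$. The points $x_y$ and $g^{-1}x_{gy}$ lie in the same coset $y$. By Lemma 4.2, there are at most $2m\,b(2\delta)$ cosets $y$ such that $x_y$ lies in the $i$-th tooth but $x_{gy}\notin W_i$. Their total $u$-mass is at most $2b(2\delta)\eta_1k=\kappa$. Since $f'(gy)\ge u(y)$, each $W_i$ has $\nu_{f'}$-mass at least $\kappa$.

Suppose first that $\pi(1)<s_p-5\delta$. Put $w=gz$ and $\phi(t)=t+|w|-|z|$. We have $(x,g)_w=|z|-\pi(x)$ for all $x$. Taking $x=1$ and using trimness at $w$ gives (1). For $x\in W_i$ with $p\le i\le q$, we have $(x,g)_w+\delta<(1,g)_w$. So $(*)$ gives $|(x,1)_w-(x,g)_w|\le\delta$.

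Suppose next that $\pi(1)>t_q+5\delta$. Put $w=g$ and $\phi(t)=|w|-t$. Trimness at $w$ again gives (1). For $x\in W_i$ with $p\le i\le q$, we have $\pi(x)+\delta<\pi(1)$. So $(*)$ gives $|(x,1)_w-\pi(x)|\le\delta$.

Since $(x,w)=|w|-(x,1)_w$, in both cases

$$|(x,w)-\phi(\pi(x))|\le\delta\qquad(x\in W_i,\ p\le i\le q).$$

Let $p<i<q$ and write $[s,s']=\phi([s_i-3\delta,t_i+3\delta])$. Then $(x,w)\in[s,s']$ on $W_i$, and $(x,w)\ge s'+5\delta$ on one of $W_{i-1}$, $W_{i+1}$. Proposition 6.4 gives an integer $j\in[s-2\delta,s'+2\delta]=\phi(I_i)$ with $\gamma_w(j)\in Q$. □

In the situation of Lemma 7.1, call an integer $t\in I_{p+1,q-1}$ *blue* if $\gamma_w(\phi(t))\in Q$. Both $I_{p+1}$ and $I_{q-1}$ contain blue integers. Hence, whichever sign occurs in $\phi$:

$(\dagger)$ *If an interval $I\subseteq I_{p+2,q-2}$ with integer endpoints contains a blue integer, then $g\gamma_z(I)$ is anchored at $Q$.*

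*Proof of Theorem 4.3(a).* Apply Lemma 6.6 to $\nu_f$. The resulting comb depends only on $f$. Let $g$ satisfy $\|\min(gf,f')\|_1\ge(1-\eta_1)k$, and put $u=\min(f,g^{-1}f')$. Then $\|f-u\|_1\le\eta_1k\le\eta k/2$. So every tooth has $\nu_u$-mass at least $2\kappa$, and Lemma 7.1 applies.

Put $J_1=\gamma_z(I_3)$, $J_2=\gamma_z(I_8)$ and $J_3=\gamma_z(I_{13})$. Join $J_1$ to $J_2$ by a chain of segments, changing one edge at a time: first extend $J_1$ to $\gamma_z(I_{3,8})$, and then shrink this segment to $J_2$. Every segment of the chain lies in $\gamma_z(I_{3,8})$ and contains $J_1$ or $J_2$.

Suppose that all segments of the chain are periodic. Lemma 3.3 gives $E(J_1)=E(J_2)$, and we let $E$ be this subgroup. The number $(g^{-1},z)$ misses one of the disjoint intervals $I_{1,5}$ and $I_{6,10}$. By $(\dagger)$, either $gJ_1$ or $gJ_2$ is anchored at $Q$. By Lemma 6.2, all the elements $g$ lie in at most $C|Q|$ left cosets of $E$.

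Suppose instead that some segment $J$ of the chain is rigid. Let $E=E(J_3)$ if $J_3$ is periodic, and $E=1$ otherwise. The number $(g^{-1},z)$ misses $I_{1,10}$ or $I_{11,15}$. So $gJ$ or $gJ_3$ is anchored at $Q$. Each of $\Sigma(J)$ and $\Sigma(J_3)$ meets at most $N_0$ left cosets of $E$, and Lemma 6.2 again gives the bound $C|Q|$.

In both cases $E$ depends only on $f$. □

*Proof of Theorem 4.3(b).* Let $\mathcal E$ consist of the subgroups $E(J)$ for the periodic links $J$ of $P$, and define $\mathcal E'$ from $Q$ in the same way.

For each endpoint of a link, call the longest rigid subsegment containing that endpoint a *rigid end* of the link. It exists because one-point segments are rigid. Call $g$ *exceptional* if $gJ$ is anchored at $Q$ for a rigid end $J$ of a link of $P$, or if $g^{-1}J$ is anchored at $P$ for a rigid end $J$ of a link of $Q$. By Lemmas 3.3 and 6.2, there are at most $C|P||Q|$ exceptional elements.

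Let $g$ be non-exceptional, and suppose that $u=\min(f,g^{-1}f')$ has mass at least $k$. Apply Lemma 6.6 to $\nu_u$. Choose $p\in\{1,9\}$ with $(g^{-1},z)\notin I_{p,p+7}$, and take $w,\phi$ from Lemma 7.1. Call an integer $t$ *red* if $\gamma_z(t)\in P$. Since $\nu_f\ge\nu_u$, Proposition 6.4 shows that each of $I_{p+1},\dots,I_{p+6}$ contains a red integer. Each of them also contains a blue integer.

Pick a blue integer $t^*\in I_{p+3}$. Let $\alpha\le t^*<\alpha'$ be consecutive red integers, and let $\beta\le\alpha'<\beta'$ be consecutive blue integers. Then

$$\alpha\le\beta\le\alpha'<\beta',$$

and all four lie in $I_{p+2,p+5}$. The segment $J=\gamma_z([\alpha,\alpha'])$ is a link of $P$, and $J'=\gamma_w(\phi[\beta,\beta'])$ is a link of $Q$.

Suppose $\gamma_z([t,\alpha'])$ is rigid for some integer $t\in[\alpha,\beta]$. For the least such $t$, this segment is a rigid end of $J$. The interval $[t,\alpha']$ contains the blue integer $\beta$, so $g$ is exceptional by $(\dagger)$. This is a contradiction. Hence all these segments are periodic, and Lemma 3.3 gives

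$$E(J)=E\big(\gamma_z([\beta,\alpha'])\big).$$

Similarly, suppose $\gamma_w(\phi[\beta,t])$ is rigid for some integer $t\in[\alpha',\beta']$. For the greatest such $t$, this segment is a rigid end of $J'$. Its image under $g^{-1}$ has endpoints within $\delta$ of $\gamma_z(\beta)$ and $\gamma_z(t)$. The interval $[\beta,t]$ contains the red integer $\alpha'$, and $I_{p+6}$ contains a red integer greater than $t$. So the image is anchored at $P$, which is again a contradiction. Hence these segments are all periodic too, and

$$E(J')=E\big(\gamma_w(\phi[\beta,\alpha'])\big).$$

Finally, the periodic segments $g\gamma_z([\beta,\alpha'])$ and $\gamma_w(\phi[\beta,\alpha'])$ have corresponding endpoints at most $\delta$ apart. Lemma 3.3 now gives $gE(J)g^{-1}=E(J')$, where $E(J)\in\mathcal E$ and $E(J')\in\mathcal E'$. □
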